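\documentclass[aps,prd,a4paper,onecolumn,amsmath,nofootinbib,notitlepage]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The exact $sl(2,R)$ and $su(1,1)$ in non-minimal constant-roll inflation: classification of the couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all analytic couplings $f(\varphi)R$ for which constant-roll inflation has a hidden $sl(2,R)$ at a generic rate of roll $\beta$. They are the couplings for which $fz'^{2}$ and $f'z'$ are polynomials of degree at most four and two in some function $z(\varphi)$. A coupling that has the algebra at five values of $\beta$ already belongs to this class, while four values are not sufficient. We obtain the corresponding classification for the dynamical $su(1,1)$. The generalized algebras proposed earlier for the power-law and exponential couplings are thereby replaced by closed Lie algebras, with no condition on the parameters. We also list all polynomial couplings of the class, find new elementary solutions, and show that a point $SL(2,R)$ acts on the family of all models only when $\beta^{2}-9\beta+2=0$.
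\end{abstract}

\maketitle

\section{Introduction}

An early period of inflation accounts for the flatness of the universe and supplies the seeds of its structure \cite{Starobinsky,Guth,Linde}. Most models are treated in the slow-roll approximation, where the acceleration of the inflaton is dropped. Constant-roll inflation keeps this term and fixes it by $\ddot{\varphi}=\beta H\dot{\varphi}$ with constant $\beta$ \cite{Martin,MSY,review}. Motohashi and Starobinsky \cite{MS} extended the idea to a non-minimal coupling $f(\varphi)R$ and reduced it to a linear differential equation. They solved this equation for $f=\xi\varphi^{2}$, $1-\xi\varphi^{2}$ and $e^{k\varphi}$, and they found the couplings that allow a de Sitter solution. The same model was studied by the first-order formalism in \cite{SSSC}.

Exact solvability often has an algebraic origin. Noether and conformal symmetries of scalar field cosmologies have been analysed through the Killing vectors of minisuperspace and of its lifts \cite{BenAchour,Chiba1,Chiba2}. For a single linear equation of second order the point symmetries always form $sl(3,R)$ \cite{Olver}, so they cannot distinguish one coupling from another. A finer question is whether the differential operator is built from the generators of $sl(2,R)$ \cite{Turbiner1,KO,GKO}, as happens for the Heun operators \cite{Turbiner2,Kar}. Shokri, Sadeghi and Setare \cite{SSS} brought the Heun operators into the study of constant-roll symmetries, and proposed a generalized $sl(2,R)$ for $f=1-\xi\varphi^{2}$ and a generalized $su(1,1)$ for $f=e^{k\varphi}$. Their commutators contain field-dependent coefficients, so they do not close into three-dimensional Lie algebras. They also require relations among the parameters.\footnote{For the exponential coupling these relations, Eq.~(26) of \cite{SSS}, are incompatible. The first gives $\gamma k^{2}=2/(\beta+1)$, and the left-hand side of the second is then $-36/(\beta+1)^{2}$.}

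In this paper we obtain closed algebras for both couplings and then solve the problem for an arbitrary coupling. Our main result is that the hidden $sl(2,R)$ exists at generic $\beta$ if and only if there is a non-constant function $z(\varphi)$ with
\begin{equation}
f\,z'^{2}=P(z),\qquad f'z'=Q(z),\qquad \deg P\leq4,\quad\deg Q\leq2,
\label{1}
\end{equation}
where $P$ and $Q$ are real polynomials and a prime denotes $d/d\varphi$. Neither the variable nor the generators are assumed in advance, and both may change with $\beta$. Section II collects the known facts about the Heun operators. In section III we treat the power-law and exponential couplings, classify the couplings with $sl(2,R)$ and with $su(1,1)$, construct new solutions, and find the transformations between couplings. Section IV contains our conclusions.

\section{A review of the Heun operators}

We start from the operators
\begin{equation}
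J^{-}=\partial_{z},\qquad J^{0}=z\partial_{z}-\frac{n}{2},\qquad J^{+}=z^{2}\partial_{z}-nz,
\label{2}
\end{equation}
which satisfy
\begin{equation}
[J^{0},J^{\pm}]=\pm J^{\pm},\qquad [J^{-},J^{+}]=2J^{0}.
\label{3}
\end{equation}
Every non-zero realization of (\ref{3}) by first-order operators in one variable takes the form (\ref{2}) locally, after a change of variable and conjugation by a function \cite{KO}. For $n=0,1,2,\dots$ the generators preserve the polynomials of degree at most $n$. The general quadratic polynomial in the generators is \cite{GKO}
\begin{equation}
\mathcal{D}=P\,\partial_{z}^{2}+\Big(B-\frac{n-1}{2}P_{z}\Big)\partial_{z}+c-\frac{n}{2}B_{z}+\frac{n(n-1)}{12}P_{zz},
\label{4}
\end{equation}
where $P$ and $B$ are arbitrary polynomials of degree at most four and two, $c$ is a constant, and subscripts denote derivatives. The equation $\mathcal{D}\psi=0$ is the Heun equation or one of its confluent or degenerate forms.

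Now we define $x$ by $z_{x}^{2}=P$ and put $\chi=P^{-n/4}\exp\int B\,dz/(2P)$. Then $\chi\mathcal{D}\chi^{-1}=\partial_{x}^{2}-U$, with
\begin{equation}
4PU=B^{2}+(n+1)(2PB_{z}-BP_{z})+\frac{n(n+2)}{12}\big(3P_{z}^{2}-4PP_{zz}\big)-4cP.
\label{5}
\end{equation}
The terms of degree five and six cancel on the right-hand side. Hence $U$ lies in the vector space
\begin{equation}
\mathcal{H}(z)=\{S(z)/P(z):\ S\ \text{a complex polynomial},\ \deg S\leq4\},
\label{6}
\end{equation}
which contains the constants. We call the elements of these spaces, regarded as functions of $x$, Heun potentials.

A M\"obius transformation of $z$ preserves the bound $\deg P\leq4$, the space $\mathcal{H}(z)$ and the form of (\ref{1}). Over the complex numbers, the multiplicities of the four roots of $P$ (including roots at infinity) leave five normal forms. With $y=x-x_{0}$, they are as follows.
\begin{itemize}
\item[I.] $z=\wp(y)$. The space consists of the even elliptic functions with the periods of $\wp$ and at most double poles, located at the half-periods and lattice points.
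\item[II.] $z=\cosh\kappa y$. The space consists of the even meromorphic functions of period $2\pi i/\kappa$ that are $O(z^{2})$ for large $z$ and have at most double poles, located on $(\pi i/\kappa)\mathbb{Z}$.
\item[III.] $z=e^{\kappa x}$. The space is spanned by $e^{j\kappa x}$ with $j=0,\pm1,\pm2$.
\item[IV.] $z=y^{2}$. The space is spanned by $y^{-2},1,y^{2},y^{4},y^{6}$.
\item[V.] $z=x$. The space consists of the polynomials of degree at most four.
\end{itemize}
In particular, a Heun potential is meromorphic in the whole $x$-plane, all its poles are double, and it is even about each of them.

We say that a second-order operator $L$ has a \emph{hidden $sl(2,R)$} if $L=2\mu\mathcal{D}\mu^{-1}$ on some interval, for a real coordinate $z$ and a non-vanishing function $\mu$. Here $\mu$, $n$, $B$ and $c$ may be complex. We say that $L$ has a \emph{dynamical $su(1,1)$} if it is a linear combination of the identity and of three operators $K^{\pm},K^{0}$ of order at most two that satisfy (\ref{3}), again with complex coefficients allowed. The two algebras are isomorphic, and the names distinguish the two ways in which $L$ is built from them. These are structures of the operator, and their generators need not map solutions to solutions. Symmetries in the latter sense are treated in section III\,F.

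\section{The non-minimal constant-roll inflation}

The model is defined, in units $8\pi G=1$, by the action
\begin{equation}
S_{J}=\int d^{4}x\sqrt{-g}\Big(\frac{f(\varphi)R}{2}-\frac{1}{2}g^{\mu\nu}\partial_{\mu}\varphi\partial_{\nu}\varphi-V(\varphi)\Big).
\label{7}
\end{equation}
Throughout, $f$ is positive and real-analytic on an interval. In a spatially flat FRW universe the Einstein equations are
\begin{equation}
V=3fH^{2}+3Hf'\dot{\varphi}-\frac{\dot{\varphi}^{2}}{2},\qquad 2f\dot{H}=-(1+f'')\dot{\varphi}^{2}-f'(\ddot{\varphi}-H\dot{\varphi}).
\label{8}
\end{equation}
For $\dot{\varphi}\neq0$ the Klein-Gordon equation follows by differentiating the first equation and using the second. We write $\dot{\varphi}=u(\varphi)$, so that the constant-roll condition reads $u'=\beta H$. For $\beta\neq0$ the second equation in (\ref{8}) becomes
\begin{equation}
Lu=0,\qquad L=2f\,\partial_{\varphi}^{2}+(\beta-1)f'\,\partial_{\varphi}+\beta(1+f'').
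\label{9}
\end{equation}
This is the integrated form of Eq.~(2.9) of \cite{MS}. Conversely, each non-zero real solution gives an exact constant-roll cosmology with $H=u'/\beta$, $a=|u|^{1/\beta}$ and $V$ given by (\ref{8}).

We work with (\ref{9}) because the Heun equations (15) and (21) of \cite{SSS} are not equivalent to it. In terms of $H=W+\mathcal{T}W'$, both reduce to $2fH'+(\beta+2+3f'')f'H=0$. If $f''\neq-1$, this relation, (\ref{8}) and constant roll give $u=3f'H$. Then $u'=\beta H$ requires $2f(3f''-\beta)=3f'^{2}(\beta+2+3f'')$. For the two couplings considered there, this holds only in the power-law case with $\xi=1/6$ and $\beta=-1$.

To compare $L$ with section II, we introduce
\begin{equation}
x=\int\frac{d\varphi}{\sqrt{f}},\qquad s=(\ln f)_{x},\qquad b=\beta^{2}-8\beta+4.
\label{10}
\end{equation}
Then $f\partial_{\varphi}^{2}=\partial_{x}^{2}-\frac{1}{2}s\partial_{x}$, $f'\partial_{\varphi}=s\partial_{x}$ and $f''=s_{x}+\frac{1}{2}s^{2}$. Removing the first derivative, we find
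\begin{equation}
\frac{1}{2}f^{\frac{\beta-2}{4}}L\,f^{\frac{2-\beta}{4}}=\partial_{x}^{2}-U_{\beta}+\frac{\beta}{2},\qquad U_{\beta}=\frac{b}{16}\,s^{2}-\frac{\beta+2}{4}\,s_{x}.
\label{11}
\end{equation}
Thus $L$ has a hidden $sl(2,R)$ precisely when $U_{\beta}$ has the form (\ref{5}) for a real $z$. Notice that $x$ and $s$ do not depend on $\beta$, and that (\ref{1}) reads $z_{x}^{2}=P(z)$, $s\,z_{x}=Q(z)$.

\subsection{Power-law coupling}

Let $f=1-\xi\varphi^{2}$ with $\xi\neq0$. Taking $z=\varphi$ in (\ref{2}), we have for any $n$
\begin{equation}
L=2(J^{-})^{2}-2\xi\Big(J^{0}+\frac{n}{2}\Big)\Big(J^{0}+\frac{n}{2}+\beta-2\Big)+\beta(1-2\xi).
\label{12}
\end{equation}
Hence this coupling has an exact hidden $sl(2,R)$ for all $\xi$ and $\beta$. The operator is triangular on polynomials, and it has a polynomial solution whenever $2\xi[n(n+\beta-2)+\beta]=\beta$ for an integer $n\geq0$. These are special cases of the Legendre solutions of \cite{MS}. For later use, $s^{2}=4\xi/f-4\xi$ and $s_{x}=-2\xi/f$ give
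\begin{equation}
U_{\beta}=\frac{\xi(\beta-2)(\beta-4)}{4\cos^{2}(\sqrt{\xi}\,x)}-\frac{b\,\xi}{4}.
\label{13}
\end{equation}

\subsection{Exponential coupling}

Let $f=e^{k\varphi}$ with $k\neq0$. With $z=e^{-k\varphi}$ and $\theta=z\partial_{z}$ we have $L=k^{2}z^{-1}[2\theta^{2}-(\beta-1)\theta+\beta]+\beta$. We put $\nu^{2}=(\beta^{2}-10\beta+1)/4$ and $\rho=(\beta-1)/4+\nu/2$. Then
\begin{equation}
z^{-\rho}L\,z^{\rho}=2k^{2}J^{-}\Big(J^{0}+\frac{n}{2}+\nu\Big)+\beta.
\label{14}
\end{equation}
Moreover, the identity $\theta z=z(\theta+1)$ shows that
\begin{equation}
K^{-}=\frac{L-\beta}{2k^{2}},\qquad K^{0}=-\frac{1}{k}\partial_{\varphi}+\frac{3-\beta}{4},\qquad K^{+}=e^{-k\varphi}
\label{15}
\end{equation}
satisfy (\ref{3}). Their Casimir operator is $K^{0}(K^{0}-1)-K^{+}K^{-}=(\nu^{2}-1)/4$, where $\nu$ is the order of the Bessel solutions of \cite{MS}. Therefore the exponential coupling has both a hidden $sl(2,R)$ and a dynamical $su(1,1)$ for all $k$ and $\beta$.

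\subsection{General coupling with $sl(2,R)$}

\emph{Sufficiency of (\ref{1}).} Suppose that (\ref{1}) holds and that $b\neq0$. By a real M\"obius transformation we may assume $\deg P=4$. From (\ref{11}),
\begin{equation}
4PU_{\beta}=\frac{b}{4}Q^{2}-\frac{\beta+2}{2}(2PQ_{z}-QP_{z}).
\label{16}
\end{equation}
The right-hand sides of (\ref{5}) and (\ref{16}) have degree at most four, and $c$ is free. It is therefore enough to match them modulo $P$. In terms of $T=2B-(n+1)P_{z}$ the condition is
\begin{equation}
T^{2}\equiv bQ^{2}+2(\beta+2)QP_{z}+P_{z}^{2}\pmod{P}.
\label{17}
\end{equation}
Let $e$ be a root of $P$ of multiplicity $j$. We solve (\ref{17}) modulo $(z-e)^{j}$. For $j=1$ we only take the square root of a number. For $j\geq2$ and $Q(e)\neq0$, the right-hand side equals $bQ(e)^{2}\neq0$ at $e$, so it has an analytic square root there. For $j\geq2$ and $Q(e)=0$, the last two terms are divisible by $(z-e)^{j}$, and $T=\sqrt{b}\,Q$ is a solution.

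The Chinese remainder theorem joins these local solutions into a polynomial $T$ of degree at most three. Since $\deg P_{z}=3$, this $T$ determines $n$ and $B$. We obtain $L=2\mu\mathcal{D}\mu^{-1}$ with $\mu=f^{(2-\beta)/4}\chi$. The assumption $b\neq0$ was needed only at a multiple root of $P$ where $Q$ does not vanish.

\emph{Necessity of (\ref{1}).} Now suppose that $U_{\beta}$ is a Heun potential for five distinct values of $\beta$, with five possibly different variables $z$. If $s$ is constant, (\ref{1}) holds with $z=x$, so we assume $s_{x}\not\equiv0$. The vector $(b,\beta+2)$ never vanishes, and it lies on a given line through the origin for at most two values of $\beta$. After rescaling we thus have three Heun potentials
\begin{equation}
U_{i}=s^{2}+m_{i}s_{x},\qquad m_{i}=-\frac{4(\beta_{i}+2)}{\beta_{i}^{2}-8\beta_{i}+4},\qquad i=1,2,3,
\label{18}
\end{equation}
with distinct $m_{i}$. We take $m_{1}$ and $m_{2}$ finite, and $m_{3}=\infty$ stands for $U_{3}=s_{x}$.

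Both $s^{2}$ and $s_{x}$ are linear combinations of any two $U_{i}$. By analyticity, they and $s=(s^{2})_{x}/(2s_{x})$ extend to meromorphic functions in the $x$-plane. The poles of $s$ are simple, because those of $s^{2}$ are at most double.

At a pole $p$ of $s$ with residue $r$, the coefficient of $(x-p)^{-2}$ in $U_{i}$ is $r(r-m_{i})$, or $-r$ if $m_{i}=\infty$. At least two of the $U_{i}$ therefore have a pole at $p$. They are even about $p$, so $s^{2}$ is even about $p$. Since $s$ has a simple pole there, it follows that
\begin{equation}
s(p+y)=-s(p-y)\qquad\text{at every pole $p$ of $s$}.
\label{19}
\end{equation}
Let $\Gamma$ be the additive group generated by the differences of the poles. Composing two reflections (\ref{19}) shows that $2\Gamma$ consists of periods of $s$, so $\Gamma$ is discrete. We now show, in each of the possible cases, that $s^{2}$ and $s_{x}$ lie in one common space $\mathcal{H}(z)$.

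(a) \emph{$\Gamma$ has rank two.} The functions $s^{2}$ and $s_{x}$ are even about a pole $p$ and $2\Gamma$-periodic, with at most double poles on $p+\Gamma$. We take $z=\wp(x-p)$ with period lattice $2\Gamma$.

(b) \emph{$\Gamma=\omega\mathbb{Z}$ with $\omega\neq0$.} Put $w=e^{i\pi(x-p)/\omega}$. The potentials $U_{1}$ and $U_{2}$ are even about $p$ and $2\omega$-periodic, with poles only on $p+\omega\mathbb{Z}$. Each is therefore constant or of type II or III with some parameter $\kappa_{i}$. In the latter case its periods $2\pi i/\kappa_{i}$ and $2\omega$ are commensurable, because it is not elliptic. Hence $U_{1}$ and $U_{2}$ grow at most like powers at $w=0,\infty$. They are thus rational in $w$, and so is $s$.

Let $s$ behave as $w^{l}$ at infinity. If $l\leq1$, the description of type II shows that $z=(w+w^{-1})/2$ works. If $l\geq2$, then $U_{1}$ and $U_{2}$ grow exactly as $w^{2l}$. A growing potential of type II or III behaves as $e^{\kappa_{i}x}$ or $e^{2\kappa_{i}x}$, for a suitable sign of $\kappa_{i}$. So $e^{\kappa_{i}x}$ is proportional to $w^{2l}$ or $w^{l}$, and $U_{1}$, $U_{2}$ and $s^{2}$ have the period $2\omega/l$. Then $p+2\omega/l$ is a pole of $s$, which forces $l=2$. Now $z=(w^{2}+w^{-2})/2$ works.

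(c) \emph{There is exactly one pole $p$.} Two of the $U_{i}$ have $p$ as their only pole. They are of type IV with centre $p$, and we take $z=(x-p)^{2}$.

(d) \emph{There are no poles and $s$ is a polynomial.} Here $\deg U_{1}=2\deg s\leq6$. For $\deg s\leq2$ we take $z=x$. For $\deg s=3$ the potential $U_{1}$ is even in some $y=x-x_{0}$. The vanishing of its $y^{5}$ and $y^{3}$ coefficients makes $s$ odd in $y$, and we take $z=y^{2}$.

(e) \emph{There are no poles and $s$ is not a polynomial.} An entire Heun potential is a polynomial or belongs to a space of type III. Hence $s$ is a finite sum of exponentials with polynomial coefficients. Let $\lambda\neq0$ be an exponent of $s$ of largest modulus. Two exponents of $s$ add up to $2\lambda$ only if both equal $\lambda$. So $2\lambda$ occurs in $U_{1}$ and $U_{2}$, and no exponent of larger modulus does. These potentials are therefore of type III with $\kappa_{i}\in\{\pm\lambda,\pm2\lambda\}$, and their exponents lie in $\{0,\pm\lambda,\pm2\lambda\}$. We take $z=e^{\lambda x}$.

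In each case the construction determines $z$ from $s$ up to a M\"obius transformation. Since $s$ is real, $\overline{z(\bar{x})}$ is a M\"obius transform of $z(x)$. We normalize $z$ to take three distinct real values at three real points. That transformation then has three fixed points, so $z$ and $P$ are real.

Finally, write $s^{2}=S_{1}/P$ and $s_{x}=S_{2}/P$. The function
\begin{equation}
Q=s\,z_{x}=\frac{P^{2}}{2S_{2}}\Big(\frac{S_{1}}{P}\Big)_{z}
\label{20}
\end{equation}
is rational in $z$ and satisfies $Q^{2}=S_{1}$. It is therefore a polynomial of degree at most two, which proves (\ref{1}).

\emph{Four values are not sufficient.} Consider the coupling given for $x>1$ by
\begin{equation}
f=\Big(1-\frac{1}{x}\Big)^{4}e^{4x},\qquad \varphi=\Big(\frac{1}{2}-\frac{1}{x}\Big)e^{2x},\qquad s=4+\frac{4}{x-1}-\frac{4}{x}.
\label{21}
\end{equation}
The function $s/4$ is the superpotential of a Darboux displacement \cite{Fernandez} of the potential $2/x^{2}$. Explicitly,
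\begin{equation}
s^{2}+4s_{x}=16+\frac{32}{x^{2}},\qquad s^{2}-4s_{x}=16+\frac{32}{(x-1)^{2}}.
\label{22}
\end{equation}
Every potential $g/y^{2}+\mathrm{const}$ has the form (\ref{5}), with $z=y^{2}$, $n=0$ and a constant $B$ obeying $B(B-4)=16g$. Now $m=4$ corresponds to $\beta=1,6$, and $m=-4$ to $\beta=(9\pm\sqrt{73})/2$. So the coupling (\ref{21}) has a hidden $sl(2,R)$ at these four values. It has no fifth value, because its $s$ violates (\ref{19}).

We have proved the main result. \emph{For a positive analytic coupling the following are equivalent: (i) $L$ has a hidden $sl(2,R)$ for five distinct values of $\beta$; (ii) $L$ has a hidden $sl(2,R)$ for every $\beta\neq4\pm2\sqrt{3}$; (iii) the relations (\ref{1}) hold on an interval. The number five cannot be lowered.} All these couplings are obtained by two quadratures,
\begin{equation}
f=\exp\int\frac{Q}{P}\,dz,\qquad \varphi=\pm\int\sqrt{\frac{f}{P}}\,dz.
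\label{23}
\end{equation}

The couplings tuned to a single $\beta$ can also be listed. For $b\neq0$ and $\beta\neq-2$, put $f=h^{m}$ with $m$ as in (\ref{18}). Then $U_{\beta}=(\beta+2)^{2}h_{xx}/(bh)$. So the algebra exists exactly when $h$ is a positive solution of $(\beta+2)^{2}h_{xx}=bUh$ for a real potential $U$ of the form (\ref{5}). In the remaining cases (\ref{11}) gives $f$ from $U$ by quadratures.

\subsection{General coupling with $su(1,1)$}

We first recall which Schr\"odinger operators lie in such an algebra. The answer is familiar from conformal quantum mechanics \cite{Boyer,AFF}, and we include the short derivation. Suppose that $A=-\partial_{x}^{2}+U$, with $U=U_{\beta}+\mathrm{const}$, lies in the span of the generators. Every non-zero element of $sl(2,C)$ belongs to a two-dimensional non-abelian subalgebra. Hence there is an $X$ of order at most two with $[A,X]=\lambda X+\lambda_{0}A\neq0$.

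The third-order term shows that the coefficient of $\partial_{x}^{2}$ in $X$ is constant. After subtracting a multiple of $A$ we may write $X=v\partial_{x}+w$, and then
\begin{equation}
2v_{x}=\lambda_{0},\qquad 2w_{x}=-\lambda v,\qquad vU_{x}+\lambda_{0}U=-w_{xx}-\lambda w.
\label{24}
\end{equation}
If $v=0$, then $X$ is a constant, which is excluded. If $v$ is a non-zero constant, then $\lambda_{0}=0$, $\lambda\neq0$, and $U$ has degree exactly two. Otherwise we may take $v=y=x-x_{0}$, and $yU_{x}+2U=\lambda^{2}y^{2}/4+\mathrm{const}$. In both admissible cases
\begin{equation}
U_{\beta}=\frac{g}{y^{2}}+g_{1}y^{2}+g_{0}.
\label{25}
\end{equation}
Conversely, (\ref{25}) is realized by $K^{-}=\frac{1}{4}(\partial_{x}^{2}-g/y^{2})$, $K^{0}=\frac{1}{2}y\partial_{x}+\frac{1}{4}$ and $K^{+}=y^{2}$.

Assume now that (\ref{25}) holds for five values of $\beta$ and that $s$ is not constant. These are Heun potentials, so (\ref{19}) applies. Moreover, $s$ is rational and $O(x)$ at infinity. It is not periodic, so it has at most one pole, which must be real. After a real shift of $x$ we get $s=r/x+2c_{1}x$. Conversely, this $s$ and any constant $s$ give (\ref{25}) for every $\beta$.

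Consequently, \emph{$L$ has a dynamical $su(1,1)$ for five values of $\beta$ if and only if it has one for all $\beta$, and this happens exactly for}
\begin{equation}
f=C\,|x|^{r}e^{c_{1}x^{2}}\qquad\text{or}\qquad f=C\,e^{c_{1}x},\qquad\qquad \varphi=\int\sqrt{f}\,dx.
\label{26}
\end{equation}
The example (\ref{21}) shows that five is again optimal. Up to a shift of $\varphi$, the second family is induced gravity $f=\xi\varphi^{2}$. For $c_{1}=0$ the first family gives the other monomials $\xi|\varphi|^{2r/(r+2)}$ and, at $r=-2$, the exponential coupling. By (\ref{13}) and (\ref{25}), the coupling $1-\xi\varphi^{2}$ has a dynamical $su(1,1)$ only at $\beta=2$ and $\beta=4$. This is the algebraic difference between the two couplings of \cite{SSS}.

\subsection{Polynomial and other elementary couplings}

Direct substitution in (\ref{1}) gives the following members of the class.
\begin{center}
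\begin{tabular}{c|c|c|c}
$f$ & $z$ & $P$ & $Q$\\ \hline
$f_{0}+f_{1}\varphi+f_{2}\varphi^{2}+f_{3}\varphi^{3}$ & $\varphi$ & $f(z)$ & $f'(z)$\\
$f_{0}\varphi^{2}+f_{1}\varphi^{2+q}+f_{2}\varphi^{2-q}$ & $\varphi^{q}$ & $q^{2}z(f_{2}+f_{0}z+f_{1}z^{2})$ & $q[(2-q)f_{2}+2f_{0}z+(2+q)f_{1}z^{2}]$\\
$f_{0}+f_{1}e^{k\varphi}+f_{2}e^{-k\varphi}$ & $e^{k\varphi}$ & $k^{2}z(f_{2}+f_{0}z+f_{1}z^{2})$ & $k^{2}(f_{1}z^{2}-f_{2})$\\
$f_{0}+f_{1}\cos k\varphi$ & $\cos k\varphi$ & $k^{2}(1-z^{2})(f_{0}+f_{1}z)$ & $k^{2}f_{1}(1-z^{2})$
\end{tabular}
\end{center}

Now let $f$ be any polynomial of degree $N\geq4$ in the class. We continue to $\varphi=\infty$ along a path that avoids the zeros of $f$. Then $x$ tends to a finite point $p$, which is a pole of $s$ with residue $r=-2N/(N-2)$. Put $y=x-p$. By (\ref{19}) and $d\varphi=\sqrt{f}\,dx$,
\begin{equation}
f=y^{r}A_{1}(y^{2}),\qquad \varphi-\varphi_{0}=y^{-2/(N-2)}A_{2}(y^{2}),
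\label{27}
\end{equation}
where $A_{1}$ and $A_{2}$ are analytic and non-zero at the origin. No logarithm appears, because $-2\leq r/2<-1$.

It follows that $y^{2}$, and hence $f/(\varphi-\varphi_{0})^{N}$, is an analytic function of $(\varphi-\varphi_{0})^{2-N}$ near zero. So $f$ contains only the powers $N,\,2,\,4-N,\dots$ of $\varphi-\varphi_{0}$. The power $N-1$ is absent, which makes $\varphi_{0}$ real. Together with the table, this shows that \emph{the polynomial couplings of the class are, up to a shift of $\varphi$, those of degree at most three, the even quartics, and $f_{0}\varphi^{2}+f_{1}\varphi^{N}$.} In particular, $1-\xi\varphi^{N}$ with $\xi\neq0$ belongs to the class only for $N\leq4$.

The finite-dimensional representations produce elementary cosmologies. For $f=1-\xi\varphi^{2}+\lambda\varphi^{4}$ and $z=\varphi^{2}$, the coefficient of $z^{n+1}$ in $Lz^{n}$ is $4\lambda[n(2n-3)+\beta(2n+3)]$. Thus $L$ preserves the polynomials of degree at most $n$ when $\beta=n(3-2n)/(2n+3)$, and $Lu=0$ reduces to one determinant condition. For $n=1$ we have $\beta=1/5$, and the condition is $240\lambda=(1-2\xi)(1-6\xi)$. With $v^{2}=20/(1-2\xi)$ and a constant $M$, the solution is
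\begin{equation}
u=M(\varphi^{2}-v^{2}),\qquad H=10M\varphi,\qquad \varphi=-v\tanh(Mvt),\qquad a\propto\cosh^{-10}(Mvt),
\label{28}
\end{equation}
\begin{equation}
V=M^{2}\Big[300\varphi^{2}f+30\varphi f'(\varphi^{2}-v^{2})-\frac{1}{2}(\varphi^{2}-v^{2})^{2}\Big].
\label{29}
\end{equation}
For $\xi\leq0$ the coupling is positive everywhere. The universe emerges from a de Sitter phase at $t=-\infty$ and expands until $t=0$.

Elementary solutions also exist for any non-zero $\beta$, however small. Take $P=1-\kappa z^{2}$ and $Q=-r\kappa z$, so that $f=P^{r/2}$ and $\varphi=\int P^{(r-2)/4}dz$. For $u=\beta MzP^{\sigma/2}$, the ratio $Lu/u$ is a constant plus a multiple of $z^{2}/P$. Both vanish when
\begin{equation}
2\kappa\,[1+3\sigma+(\beta-1)r]=\beta,\qquad 4\sigma(\sigma-1)+2(\beta-2)r\sigma+\beta r(r-2)=0,
\label{30}
\end{equation}
and then $H=MP^{(2\sigma-2-r)/4}\,[1-(1+\sigma)\kappa z^{2}]$. For each $\beta$ this is a one-parameter family. It reduces to the minimally coupled model of \cite{MSY} at $r=\sigma=0$, and to a de Sitter solution of \cite{MS} at $r=2$, $\sigma=0$, $\beta\neq1/2$.

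\subsection{Transformations between the couplings}

Finally, we apply the Lie symmetry method to (\ref{9}) with both $f$ and $u$ as unknowns, at fixed $\beta\neq0$. Such a symmetry maps constant-roll models to constant-roll models. With $|u|=a^{\beta}$, $Y=\ln(fa^{2})$ and $G=\ln f-\alpha_{2}Y$, the equation becomes
\begin{equation}
Y''+\alpha_{1}Y'^{2}+\frac{3}{2}G'^{2}+e^{-G-\alpha_{2}Y}=0,\qquad \alpha_{1}=-\frac{\beta^{2}-10\beta+1}{24},\qquad \alpha_{2}=\frac{\beta+1}{6}.
\label{31}
\end{equation}
We act on it with the second prolongation of $\tau\partial_{\varphi}+\eta\partial_{Y}+\zeta\partial_{G}$, whose coefficients depend on $(\varphi,Y,G)$, and eliminate $Y''$.

The terms with $G''$ give $\tau_{G}=\eta_{G}=0$, and the coefficient of $Y'G'^{2}$ gives $\tau_{Y}=0$. The coefficients of $G'$, $Y'G'$ and $G'^{2}$ give $\zeta_{\varphi}=\zeta_{Y}=0$ and $\eta_{Y}=2\zeta_{G}$, so $\zeta_{G}$ is constant. The terms without derivatives give
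\begin{equation}
\eta_{\varphi\varphi}=(\eta_{Y}-2\tau_{\varphi}+\zeta+\alpha_{2}\eta)\,e^{-G-\alpha_{2}Y}.
\label{32}
\end{equation}
The left-hand side is independent of $G$ and the bracket is at most linear in $G$, so both vanish. Hence $\zeta$ is constant, $\eta=\eta_{0}+\eta_{1}\varphi$ and $2\tau_{\varphi}=\zeta+\alpha_{2}\eta$. The only remaining condition comes from the coefficient of $Y'$, and it is $\tau_{\varphi\varphi}=2\alpha_{1}\eta_{1}$. Therefore
\begin{equation}
(\alpha_{2}-4\alpha_{1})\,\eta_{1}=\frac{1}{6}(\beta^{2}-9\beta+2)\,\eta_{1}=0.
\label{33}
\end{equation}
We conclude that \emph{the point symmetry algebra is spanned by $\partial_{\varphi}$, $\varphi\partial_{\varphi}+2f\partial_{f}$ and $u\partial_{u}$, except at $\beta=(9\pm\sqrt{73})/2$, where it is $gl(2,R)$.} The additional generator is $\varphi^{2}\partial_{\varphi}+4\varphi f\partial_{f}+(2-\beta)\varphi u\partial_{u}$. At these two rates, every exact model gives new ones through its flow
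\begin{equation}
\tilde{\varphi}=\frac{\varphi}{1-\epsilon\varphi},\qquad \tilde{f}=\frac{f}{(1-\epsilon\varphi)^{4}},\qquad \tilde{u}=(1-\epsilon\varphi)^{\beta-2}u.
\label{34}
\end{equation}

\section{Conclusion}

We have studied the algebraic structure of the linear equation that governs non-minimal constant-roll inflation. For the power-law and exponential couplings we have replaced the generalized algebras of \cite{SSS} by exact ones that hold for all values of the parameters. Both couplings have a hidden $sl(2,R)$. The exponential coupling always has a dynamical $su(1,1)$ as well, whereas $1-\xi\varphi^{2}$ has one only for $\beta=2,4$.

For a general analytic coupling we have found a sharp alternative. Either the hidden $sl(2,R)$ exists for at most four values of $\beta$, or the coupling has the form (\ref{23}) and the algebra exists for all $\beta$, apart possibly from $4\pm2\sqrt{3}$. The same alternative holds for $su(1,1)$, with the couplings (\ref{26}) and no exceptional values. The class (\ref{23}) includes cubic, even quartic, hyperbolic and periodic couplings, and it yields new elementary solutions. We have also determined all point symmetries of the family of models. These results concern the homogeneous background, and the stability and perturbation spectra of the new solutions remain to be studied.

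\end{document}
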